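# Order Parameter Equations for Front Transitions: Cubic Curvature Terms and a Proof of Validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinematic equations for curved fronts near a nonequilibrium Ising–Bloch (NIB) bifurcation are derived and rigorously justified. The result holds in every space dimension, for nearly symmetric bistable systems with nearly equal diffusivities, and on any time interval on which the kinematic equations have a smooth embedded solution. The equations contain two cubic curvature terms that are absent from the formal theory of Hagberg and Meron. For the FitzHugh–Nagumo model near its codimension 3 point, with a sufficiently large inhibitor decay rate, we verify the hypotheses and compute the coefficients. The main correction is a term $\frac23\kappa^3$ in the order parameter equation. It makes small contracting disks rebound and induces local front transitions, even at parameter values where the earlier equations allow neither.

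## 1 Introduction

Patterns in bistable media are organized by the fronts that separate the two stable states. At a NIB bifurcation a stationary Ising front gives way to two Bloch fronts that travel in opposite directions [4,5]. Near this point the front velocity relaxes slowly, so it is not determined by the instantaneous shape of the front. Hagberg and Meron [1,2], building on work with Rubinstein and Zaltzman [3], therefore coupled the geometric motion of the front to an equation for an order parameter. Their derivation is formal. It concerns the FitzHugh–Nagumo model in the plane, after reduction to a piecewise linear free boundary problem.

Rigorous results cover other situations. In one dimension, center manifold reductions give equations for the velocity near such bifurcations [6–8]. In higher dimensions, sharp interface limits of activator–inhibitor systems keep the inhibitor as an unknown bulk field [9]. For general systems, nearly planar fronts have been studied by Kapitula [10] and by de Rijk and van Winden [11], who justify an equation for the front position. Both assume a simple translational eigenvalue, which fails at a NIB bifurcation. We know of no proof of an equation of motion for curved fronts at this bifurcation.

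In this paper we give such a proof and find that the equations of [1] need a correction. Let $c\ll1$ be the scale of the front speed, and measure lengths in units of $c^{-1}$ and times in units of $c^{-2}$. The front is a hypersurface $\Gamma_t$ with position $X$ and unit normal $\mathbf n$ pointing into the down state. Let $A=\nabla\mathbf n$ be its shape operator and $H=\operatorname{tr}A$. The limit $c\to0$ is governed by:

- An equation for the order parameter $C$:
$$\partial_tC=\Delta_\Gamma C+\alpha C-\beta C^3+\gamma H+\gamma_0+\lambda|A|^2C+\nu\operatorname{tr}A^3. \tag{1}$$
- An equation for the position of the front:
$$\partial_tX=V\mathbf n. \tag{2}$$
- A relation for the normal velocity:
$$V=C-H. \tag{3}$$

In the plane $H=\kappa$, and the last two terms of (1) are $\lambda\kappa^2C+\nu\kappa^3$. In terms of arclength, $\partial_t$ becomes $\partial_t+(\int_0^s\kappa V)\partial_s$. Setting $\lambda=\nu=0$ gives the equations of [1] in this scaling, with our $\alpha$ in place of their $\alpha_c-\alpha$.

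The new terms are absent from [1] because the curvature is taken there to be $O(c^3)$ in the original units. That assumption does not persist in time. If the velocity varies by $O(c)$ over a length $c^{-1}$, as it does in a spiral core, then $\partial_t\kappa\approx-\partial_s^2V$ has size $c^3$. After a time $c^{-2}$ the curvature has size $c$, and $\kappa^3$ is as large as $C^3$.

Cubic curvature terms are known where the velocity is not an independent variable. They arise formally for a fast inhibitor [12] and for droplets near the transverse instability of a wall [13]. The corresponding elastica energy has been obtained as a $\Gamma$-limit in a static nonlocal problem [14].

Section 2 introduces the models and states the results. We derive the equations in Section 3 and prove their validity in Section 4. Section 5 treats the FitzHugh–Nagumo model, Section 6 describes effects of the new terms, and Section 7 discusses the scope of the results.

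## 2 The reaction-diffusion models

Let $\Omega$ be $\mathbb R^n$, a flat torus or a flat cylinder of dimension $n\ge2$. In the slow variables we consider, for $U(x,t)\in\mathbb R^m$,
$$\mathcal N(U):=\partial_tU-\mathcal D\Delta U-c^{-2}F^c(U)=0,\qquad \mathcal D=I+c^2D,\qquad F^c=F+c^2F_2+c^3F_3. \tag{4}$$
Here $D$ is any real matrix, $F$ and $F_2$ are smooth and odd, and $F_3$ is smooth and even. We make two hypotheses.

**(H1)** There is a zero $U_+$ of $F$ at which all eigenvalues of $J=F'(U_+)$ have negative real part. There is an odd solution of $\Phi''+F(\Phi)=0$ with $\Phi(\mp\infty)=\pm U_+$.

**(H2)** Zero is an isolated eigenvalue of $L=\partial_z^2+F'(\Phi)$ on $L^2(\mathbb R)$, with geometric multiplicity one and algebraic multiplicity two. The rest of the spectrum has negative real part.

Hypothesis (H2) places the Ising front $\Phi$ at the NIB point. Choose $\Psi$ with $L\Psi=-\Phi'$. It is even, since its odd part would lie in $\ker L$. The spectral projection at zero is
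$$PY=\langle\psi,Y\rangle\Phi'+\langle\varphi,Y\rangle\Psi ,$$
where $\varphi$ spans $\ker L^*$. Since $P$ commutes with reflection, $\psi$ and $\varphi$ are even. All four functions decay exponentially.

Our main example is the FitzHugh–Nagumo model. In the original variables it reads
$$u_t=\epsilon^{-1}(u-u^3-v)+\delta^{-1}\Delta u,\qquad v_t=u-a_1v-a_0+\Delta v. \tag{5}$$
It takes the form (4) when $a_1$ is fixed and
$$\epsilon^{-1}=\epsilon_c^{-1}(1+c^2b_1),\qquad \delta^{-1}=1+c^2b_2,\qquad a_0=c^3b_3. \tag{6}$$
This unfolds the codimension 3 point of [1], where the NIB line meets the transverse instability lines.

**Theorem 1.** *Assume (H1) and (H2), and define the coefficients by (10) below. Let $(\Gamma_t,C)$, $0\le t\le T$, be a smooth solution of (1)–(3). Suppose each $\Gamma_t$ is compact and embedded and separates $\Omega$ into up and down regions. Fix an integer $p\ge n+7$.*

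*Then there are a constant $K$ and, for small $c$, smooth functions $U^c$ with the following property. Every solution of (4) with $\|U(0)-U^c(0)\|_{L^2\cap L^\infty}\le c^{p-1}$ exists on $[0,T]$ and satisfies*
$$\|U-U^c\|_{L^\infty(\Omega\times[0,T])}\le Kc^{\,p-3-n/2}.$$
*Moreover, if $d$ is the signed distance to $\Gamma_t$, then for some $\rho>0$*
$$\big|U-\Phi(d/c)\big|\le Kc,\qquad \Big|\frac1c\int_{|z|<\rho/c}\varphi(z)\cdot U(X+cz\mathbf n,t)\,dz-C\Big|\le Kc. \tag{7}$$

Thus both the front and its order parameter can be read off from the solution of (4).

Following Yanagida [15], we call $F$ *skew-gradient* if $QF$ is a gradient for some invertible symmetric matrix $Q$.

**Theorem 2.** *(a) If (H1) and (H2) hold and $F$ is skew-gradient, then*
$$\beta=\tfrac12(1-\nu),\qquad \lambda=1-\tfrac32\nu .$$

*(b) For every sufficiently large $a_1$ there is $\epsilon_c>0$ such that (5)–(6) satisfies (H1) and (H2). Part (a) applies, and with $\Phi=(u,v)$ and $v_+=v(-\infty)$,*
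$$\alpha=\tfrac12\omega(b_1+b_2),\qquad\gamma=-\omega b_2,\qquad\gamma_0=2\omega b_3\,v_+/\|v'\|_{L^2}^2$$
*for some $\omega>0$. As $a_1\to\infty$,*
$$\epsilon_c\sim\frac{9}{8a_1^3},\qquad\omega\sim\frac{4a_1}3,\qquad \frac{v_+}{\|v'\|_{L^2}^2}\sim\sqrt{a_1},\qquad(\beta,\lambda,\nu)\to\Big(\frac16,\,0,\,\frac23\Big).$$

The asymptotic values of $\epsilon_c,\alpha,\beta,\gamma,\gamma_0$ agree with [1], whereas $\nu$ does not tend to zero.

## 3 Deriving the kinematic equations

We first solve (4) near an arbitrary moving hypersurface, up to a multiple of $\Psi$. We then choose the hypersurface so that this multiple is small. The overall plan, a high-order approximation followed by a linear estimate, is that of de Mottoni and Schatzman [16] and of Alikakos, Bates and Chen [17]. The use of the amplitude of $\Psi$ as a velocity follows [6,7].

### 3.1 The moving frame

Parametrize a smooth family of hypersurfaces by normal trajectories $X(s,t)$, so that (2) holds and $\partial_t\mathbf n=-\nabla V$. Here $\nabla$ is the surface gradient. In the coordinates $x=X+r\mathbf n$,
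$$\partial_t|_x=\partial_t-V\partial_r+r\mathbf b_r\cdot\nabla,\qquad\Delta=\partial_r^2+H_r\partial_r+\Delta_r .$$
In these formulas $\mathbf b_r=(I+rA)^{-1}\nabla V$, the operator $\Delta_r$ is the Laplace–Beltrami operator of the parallel surface, and
$$H_r=\operatorname{tr}\big(A(I+rA)^{-1}\big)=H-r|A|^2+r^2\operatorname{tr}A^3+O(r^3).$$
With $r=cz$ we obtain
$$-c^2\mathcal N(U)=\mathcal D\big(U_{zz}+cH_rU_z+c^2\Delta_rU\big)+cVU_z-c^2\big(U_t+r\mathbf b_r\cdot\nabla U\big)+F^c(U). \tag{8}$$

### 3.2 The normal velocity equation

Let $\mathcal A$ be the class of smooth functions of $z$ that approach limits at $\pm\infty$ exponentially and whose derivatives all decay exponentially. For $f\in\mathcal A$, the equation $LY=f$ has a solution in $\mathcal A$ exactly when $\langle\varphi,f\rangle=0$. To see this, subtract a smooth step with limits $J^{-1}f(\pm\infty)$ and apply the Fredholm alternative in $L^2$. Exponential decay follows because $Y''+JY=0$ is hyperbolic. The solution is unique if we require $\langle\psi,Y\rangle=0$, and it then inherits any parity of $f$.

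Insert $U=\Phi+\sum_{j\ge1}c^jU_j(z,s,t)$ into (8). The coefficient of $c^j$ is $LU_j+f_j$, where $f_j$ depends only on the geometry and on earlier terms. Define
$$g_j=-\langle\varphi,f_j\rangle,\qquad LU_j=-f_j-g_j\Psi,\qquad\langle\psi,U_j\rangle=0 .$$

By induction, $U_j$ is a finite sum of functions in $\mathcal A$ whose coefficients are polynomials in $V$, $A$ and their derivatives, and its limits at $z=\pm\infty$ do not depend on $(s,t)$. The induction closes because powers of $z$ in (8) multiply only derivatives of earlier terms, and these decay exponentially. As formal series,
$$c^2\mathcal N(U)=\Big(\sum_jc^jg_j\Big)\Psi. \tag{9}$$

The right side of (8) changes sign under $(z,c,U)\mapsto(-z,-c,-U)$. By uniqueness of the recursion, $U_j(-z)=(-1)^{j+1}U_j(z)$, and $g_j=0$ for even $j$.

At first order $f_1=(V+H)\Phi'$. Hence $g_1=0$ and $U_1=C\Psi$ with $C=V+H$, which is (3).

### 3.3 The order parameter equation

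Derivatives of $F$ and $F_2$ are evaluated at $\Phi$. At second order $U_2=C^2\chi_1+|A|^2\chi_2+\chi_3$, where the odd functions $\chi_i\in\mathcal A$ solve
$$L\chi_1=-\Psi'-\tfrac12F''(\Psi,\Psi),\qquad L\chi_2=z\Phi',\qquad L\chi_3=-D\Phi''-F_2(\Phi).$$
At third order,
$$\begin{aligned}f_3={}&C\,\mathcal TU_2+\tfrac16C^3F'''(\Psi,\Psi,\Psi)-|A|^2C\,z\Psi'+(\operatorname{tr}A^3)z^2\Phi'\\&+D(C\Psi''+H\Phi')+CF_2'\Psi+F_3(\Phi)-(\partial_tC-\Delta_\Gamma C)\Psi ,\end{aligned}$$
where $\mathcal T\chi=\chi'+F''(\Psi,\chi)$. Thus $g_3$ is the left side of (1) minus its right side, with
$$\begin{aligned}\alpha&=\langle\varphi,\mathcal T\chi_3+D\Psi''+F_2'\Psi\rangle,&\gamma&=\langle\varphi,D\Phi'\rangle,\\ \beta&=-\langle\varphi,\mathcal T\chi_1+\tfrac16F'''(\Psi,\Psi,\Psi)\rangle,&\gamma_0&=\langle\varphi,F_3(\Phi)\rangle,\\ \lambda&=\langle\varphi,\mathcal T\chi_2-z\Psi'\rangle,&\nu&=\langle\varphi,z^2\Phi'\rangle .\end{aligned} \tag{10}$$

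Written for a normal graph over $\Gamma_0$, equations (1)–(3) form a second-order system for the height and $C$. The principal part of its linearization is triangular, with $\partial_t-\Delta_\Gamma$ in both diagonal entries. The system is therefore parabolic in Petrovskii's sense. Smooth data have a unique smooth local solution, which depends continuously on data and coefficients [18].

### 3.4 Approximations of arbitrary order

Now let $\Gamma_t$ be the solution in Theorem 1, so that $g_3=0$. Under a normal displacement $h$, the first variations of $V$, $A$ and $C$ are
$$h_t,\qquad-\nabla^2h-hA^2,\qquad \eta=h_t-\Delta_\Gamma h-|A|^2h .$$
The variations of the coefficients of $\Delta_\Gamma$ and of the normal time derivative involve only $h$ and $\nabla h$. The linearization of $g_3$ is therefore
$$\mathcal Gh=\eta_t-\Delta_\Gamma\eta-(\alpha-3\beta C^2+\lambda|A|^2)\eta+Bh,$$
where $B$ is a second-order operator in $s$ with smooth coefficients. So $\mathcal Gh=f$ is a linear parabolic system for $(h,\eta)$, again with triangular principal part. For smooth $f$ and zero data it has a smooth solution on all of $[0,T]$.

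Let $\Gamma_t^c$ be the normal graph of $\sum_{1\le i\le(p-3)/2}c^{2i}h_i$ over $\Gamma_t$. On this graph $\sum_{j\le p}c^{j-3}g_j$ is a smooth function of $(c^2,s,t)$ that vanishes at $c=0$. Its coefficient of $c^{2i}$ is $\mathcal Gh_i$ plus terms determined by $h_1,\dots,h_{i-1}$. Solving successively for the $h_i$ gives $\sum_{j\le p}c^jg_j=O(c^{p+1})$.

Until the end of Section 4.2, all geometric quantities refer to $\Gamma_t^c$. They are bounded with all derivatives, uniformly in $c$. Fix $\rho$ so small that the coordinates $(s,r)$ are valid for $|r|\le3\rho$. One more smallness condition on $\rho$ appears in Section 4.2.

Form $\Phi+\sum_{j\le p}c^jU_j$. Its limits at $z=\pm\infty$ are the Taylor polynomials in $c$ of the zeros of $F^c$ near $\mp U_+$. Add a smooth step in $z$ of size $O(c^{p+1})$, so that the limits are these zeros exactly. Then interpolate to the limits with a cutoff in $\rho/2\le|r|\le\rho$, which produces exponentially small errors. Call the result $U^c$.

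By (9) and Taylor's theorem,
$$|\mathcal N(U^c)|+|\partial_z\mathcal N(U^c)|\le Kc^{p-1}, \tag{11}$$
and $\mathcal N(U^c)=0$ outside $|r|\le\rho$. Also $U^c=\Phi+cC\Psi+O(c^2)$, and all derivatives of this remainder in $(z,s,t)$ are $O(c^2)$ with exponential decay in $z$.

## 4 Justifying the kinematic equations

Let $\mathcal P=\partial_t-\mathcal D\Delta-c^{-2}(F^c)'(U^c)$. Constants $K$ and $k_0>0$ below are independent of $c$.

**Proposition 3.** *For small $c$, every solution of $\mathcal P\tilde U=f$ satisfies*
$$\|\tilde U(t)\|_{L^2}^2\le Kc^{-4}\Big(\|\tilde U(0)\|_{L^2}^2+\int_0^t\|f\|_{L^2}^2\Big),\qquad0\le t\le T .$$

The self-adjoint spectral estimates used in [16,17] do not apply here. Moreover, a generic $O(c^2)$ perturbation of the Jordan block of $L$ would produce growth like $e^{t/c}$. We avoid this by splitting off a displacement of the front that solves its own forced equation. A forced equation for the front position is also used in [11], for a simple eigenvalue. Here the forcing is chosen to cancel the Jordan block.

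### 4.1 The displacement mode

Regard functions supported in the tube $|r|\le3\rho$ as functions on $\Gamma^c_t\times\mathbb R_z$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm there, and set $\|Y\|_1^2=\|Y\|^2+\|Y_z\|^2$. On $\Omega$ we use the measure $dx/c$ during the proof of the proposition, so the two $L^2$ norms are uniformly equivalent in the tube. Outside the tube we extend the coefficients of (8) by their values at $r=0$.

Put $\Theta=\partial_zU^c=\Phi'+cC\Psi'+O(c^2)$. It is supported in $|r|\le\rho$.

**Lemma 4.** *For any scalar function $h(s,t)$,*
$$\mathcal P(h\Theta)=(h_t-\Delta_\Gamma h-|A|^2h)\Theta+ce_1+c^2e_2,$$
*where $e_1$ is odd in $z$ and $\|e_1\|+\|e_2\|\le K\|h\|_{H^2}$.*

*Proof.* Differentiating (8) in $z$ gives
$$\mathcal P\Theta=\mathcal D(\partial_rH_r)\Theta+c\,\mathcal D(\partial_r\Delta_r)U^c-c\,\partial_r(r\mathbf b_r)\cdot\nabla U^c+\partial_z\mathcal N(U^c).$$
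Tangential derivatives of $U^c$ are $O(c)$. With (11) it follows that, in $L^2(\mathbb R_z)$,
$$\mathcal P\Theta=-|A|^2\Theta+2c(\operatorname{tr}A^3)z\Phi'+O(c^2).$$
Next,
$$\mathcal P(h\Theta)=h\mathcal P\Theta+(h_t+r\mathbf b_r\cdot\nabla h)\Theta-(\Delta_rh)\mathcal D\Theta-2\mathcal D\,\big((I+rA)^{-2}\nabla h\big)\cdot\nabla\Theta .$$
Expanding in $r=cz$ gives the claim, with
$$e_1=\big(2h\operatorname{tr}A^3+\nabla V\cdot\nabla h-(\partial_r\Delta_r)|_{r=0}h\big)z\Phi'-2(\nabla h\cdot\nabla C)\Psi' .\qquad\square$$

### 4.2 Proof of Proposition 3

By density we may assume that the data are smooth and compactly supported.

*Decomposition.* Choose cutoffs $\zeta_1(r)$ and $\zeta_2(r)$. The first equals $1$ for $|r|\le2\rho$ and vanishes outside the tube. The second vanishes for $|r|\le\rho$ and equals $1$ outside $|r|<2\rho$. Write
$$\zeta_1\tilde U=h\Theta+c^2Y,\qquad\zeta_2\tilde U=c^2Z,$$
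where $h$ is determined by
$$h_t-\Delta_\Gamma h-|A|^2h=-\langle\varphi,Y\rangle,\qquad h(0)=0. \tag{12}$$
After substituting $Y=c^{-2}(\zeta_1\tilde U-h\Theta)$, this is a linear scalar parabolic equation, so $h$ exists.

Where $\zeta_1$ varies, $\tilde U=c^2Z$. Where $\zeta_2$ varies, $\tilde U=c^2Y$.

Let $W=(I-P)Y$. Since $LPY=-\langle\varphi,Y\rangle\Phi'$, we have $LY+\langle\varphi,Y\rangle\Phi'=LW$. Lemma 4 and (12) therefore give
$$Y_t=c^{-2}LW+c^{-1}\mathcal KY+\mathcal D\Delta_rY-r\mathbf b_r\cdot\nabla Y-c^{-1}e_1-e_2+c^{-2}\zeta_1f+[\mathcal P,\zeta_1]Z, \tag{13}$$
$$\mathcal PZ=c^{-2}\zeta_2f+[\mathcal P,\zeta_2]Y. \tag{14}$$
Here
$$\mathcal KY=(V+\mathcal DH_r)Y_z+cDY_{zz}+c^{-1}\big((F^c)'(U^c)-F'(\Phi)\big)Y+c^{-1}\langle\varphi,Y\rangle(\Theta-\Phi').$$
The commutators are first-order operators in $r$ with bounded coefficients.

*A Lyapunov form.* Define a symmetric operator $M$ on $L^2(\mathbb R_z)$ by
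$$\langle MY,Y\rangle=\langle\psi,Y\rangle^2+\langle\varphi,Y\rangle^2+\langle W,W\rangle+K_0\int_0^\infty\langle e^{\tau L}W,e^{\tau L}W\rangle\,d\tau ,$$
with $K_0=2+2\sup|F'(\Phi)|$. The operator $L$ is sectorial. By (H2), $e^{\tau L}(I-P)$ and its adjoint decay exponentially on $L^2$ and $H^2$, hence also on $H^1$. So $M$ is coercive on $L^2$ and bounded on $L^2$ and $H^1$. It commutes with tangential derivatives. Moreover
$$(MY,LW)=(W,LW)-\tfrac12K_0\|W\|^2\le-\|W\|_1^2, \tag{15}$$
and $MPY=\langle\psi,Y\rangle\psi+\langle\varphi,Y\rangle\varphi$ is even in $z$.

*The inner estimate.* Pair (13) with $MY$, and note that $\|Y\|_1\le K(\|W\|_1+\|Y\|)$. The leading term is controlled by (15). The others are bounded as follows.

(i) After one integration by parts in the term $cDY_{zz}$, we have $|(MY_1,\mathcal KY_2)|\le K\|Y_1\|_1\|Y_2\|_1$. On the range of $P$, exponential decay gives
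$$\mathcal KPY=C\big(\mathcal TPY+\langle\varphi,Y\rangle\Psi'\big)+O(c\|Y\|).$$
The leading term is odd, hence orthogonal to $MPY$. Splitting $Y=PY+W$ in both arguments gives
$$c^{-1}|(MY,\mathcal KY)|\le K\big(c^{-1}\|W\|_1^2+c^{-1}\|W\|_1\|Y\|+\|Y\|^2\big).$$

(ii) Integrating by parts on $\Gamma_t^c$ at fixed $z$ gives
$$(MY,\mathcal D\Delta_rY-r\mathbf b_r\cdot\nabla Y)\le-\big(M\nabla Y,\mathcal D(I+rA)^{-2}\nabla Y\big)+K\|Y\|\|\nabla Y\| .$$
The factor $\mathcal D(I+rA)^{-2}$ differs from the identity by $O(\rho+c^2)$. We fix $\rho$, depending only on $M$ and the curvature bound, so that the first term is at most $-k_0\|\nabla Y\|^2$. The whole expression is then at most $K\|Y\|^2$.

(iii) Since $e_1$ is odd, $(MY,e_1)=(MW,e_1)$. Hence
$$|(MY,c^{-1}e_1+e_2)|\le K\big(c^{-1}\|W\|+\|Y\|\big)\|h\|_{H^2}.$$

(iv) The last two terms of (13), together with the time derivative of the area element, contribute at most
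$$K\|Y\|\big(c^{-2}\|f\|+\|Z\|+\|\nabla_xZ\|+\|Y\|\big).$$

By (15) and Young's inequality, for small $c$,
$$\frac d{dt}(MY,Y)+c^{-2}\|W\|_1^2\le K\big(\|Y\|^2+\|Z\|^2+\|h\|_{H^2}^2+\|Y\|\|\nabla_xZ\|+c^{-4}\|f\|^2\big). \tag{16}$$

*The outer estimate.* Let $M_\infty>0$ solve $M_\infty J+J^TM_\infty=-2I$. On the support of $Z$ we have $(F^c)'(U^c)=J+O(c^2)$. Also $\|[\mathcal P,\zeta_2]Y\|\le Kc^{-1}\|Y\|_1$. Pair (14) with $M_\infty Z$, and use the damping $c^{-2}\|Z\|^2$ to absorb the factor $c^{-1}$. This gives
$$\frac d{dt}(M_\infty Z,Z)+k_0\|\nabla_xZ\|^2\le K\big(\|W\|_1^2+\|Y\|^2+c^{-4}\|f\|^2\big). \tag{17}$$

*The displacement estimate.* Test (12) with $h-\Delta_\Gamma h$ and use elliptic regularity on $\Gamma_t^c$. This gives
$$\frac d{dt}\|h\|_{H^1}^2+k_0\|h\|_{H^2}^2\le K\big(\|h\|_{H^1}^2+\|Y\|^2\big). \tag{18}$$

*Combining the estimates.* Put $\mathcal E=(MY,Y)+(M_\infty Z,Z)+K_1\|h\|_{H^1}^2$. Choose $K_1$ so large that (18) absorbs the term $\|h\|_{H^2}^2$ in (16). The left side of (17) absorbs the term with $\|\nabla_xZ\|$. For small $c$, the left side of (16) absorbs the term $\|W\|_1^2$ in (17). Hence
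$$\mathcal E'\le K\mathcal E+Kc^{-4}\|f\|^2 .$$
Since $\|\tilde U\|^2\le K\mathcal E$ and $\mathcal E(0)\le Kc^{-4}\|\tilde U(0)\|^2$, Gronwall's inequality completes the proof. $\square$

### 4.3 Proof of Theorem 1

Let $\tilde U=U-U^c$, and consider the largest interval in $[0,T]$ on which $\|\tilde U\|_\infty\le c^4$. There
$$\mathcal P\tilde U=-\mathcal N(U^c)+c^{-2}O(|\tilde U|^2).$$
By (11), the right side has $L^2$ norm at most $Kc^{p-1}+Kc^2\|\tilde U\|_{L^2}$. Proposition 3 and Gronwall's inequality give $\|\tilde U\|_{L^2}\le Kc^{p-3}$.

On the same interval $|(\partial_t-\mathcal D\Delta)\tilde U|\le Kc^{-2}|\tilde U|+Kc^{p-1}$. Since $\mathcal D$ is close to $I$, the kernel of $e^{t\mathcal D\Delta}$ is bounded by a constant times that of $e^{2t\Delta}$. Iterating Duhamel's formula gives, for $0\le t-t'\le c^2$,
$$|\tilde U(t)|\le Ke^{2(t-t')\Delta}|\tilde U(t')|+Kc^{p+1}.$$
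For $t\le c^2$, take $t'=0$ and use the $L^\infty$ bound on the data. Otherwise take $t'=t-c^2$ and use $\|e^{2c^2\Delta}\|_{L^2\to L^\infty}\le Kc^{-n/2}$. In both cases
$$\|\tilde U\|_\infty\le Kc^{p-3-n/2}=o(c^4).$$
By continuation, the interval is all of $[0,T]$.

Finally, return to coordinates based on $\Gamma_t$. The signed distance to $\Gamma_t^c$ is $cz-c^2h_1+O(c^4)$, and the foot points differ by $O(c^2)$. So for $|z|<\rho/c$,
$$U=\Phi(z)+c\,(C\Psi-h_1\Phi')+O(c^2),$$
and elsewhere $U=\pm U_++O(c^2)$. Since $\langle\varphi,\Phi\rangle=\langle\varphi,\Phi'\rangle=0$ and $\langle\varphi,\Psi\rangle=1$, this proves (7). $\square$

## 5 The FitzHugh–Nagumo model

### 5.1 Relations between the coefficients

Let $F$ be skew-gradient, and write $[f,g]=\int f\cdot Qg\,dz$. The operator $L$ is symmetric for this form. The forms $f\cdot QF''(g,h)$ and $f\cdot QF'''(g,h,l)$ are symmetric in all arguments.

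Since $Q\Phi'$ spans $\ker L^*$, we have $Q\Phi'=N\varphi$ with $N=[\Phi',\Psi]\ne0$. In particular $[\Phi',\Phi']=0$. Put $N_1=[z\Phi',\Psi']$. We use the identities
$$L(z\Phi')=2\Phi'',\qquad L(z^2\Phi')=2\Phi'+4z\Phi'',$$
$$L(z\Psi)=2\Psi'-z\Phi',\qquad L\Psi'=-\Phi''-F''(\Phi',\Psi).$$

Pairing the second with $\Psi$ gives $-\nu N=-2N-4N_1$, so $N_1=(\nu-2)N/4$. The first and fourth give, for $\chi\in\mathcal A$,
$$[\Phi',\mathcal T\chi]=[\chi,-2\Phi''-L\Psi']=-[L\chi,\,z\Phi'+\Psi']. \tag{19}$$
With $\chi=\chi_2$ we find $\lambda N=-\nu N-2N_1$. Thus $\lambda=1-\frac32\nu$.

With $\chi=\chi_1$ we find
$$-\beta N=\big[\Psi'+\tfrac12F''(\Psi,\Psi),\,z\Phi'+\Psi'\big]+\tfrac16[\Phi',F'''(\Psi,\Psi,\Psi)].$$
Integrating the $z$-derivative of $\Psi\cdot QF''(\Psi,\Psi)$ shows that
$$[\Phi',F'''(\Psi,\Psi,\Psi)]+3[\Psi',F''(\Psi,\Psi)]=0 .$$
The third and fourth identities give
$$[z\Phi',F''(\Psi,\Psi)]=[z\Psi,-\Phi''-L\Psi']=N+2N_1-2[\Psi',\Psi'].$$
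Therefore $-\beta N=2N_1+N/2$, that is, $\beta=(1-\nu)/2$. This proves Theorem 2(a).

For (5)–(6), take $Q=\operatorname{diag}(\epsilon_c,-1)$ and $\Pi=\operatorname{diag}(1,0)$. Then $F_2=b_1\Pi F$, $D=b_2\Pi$ and $F_3=(0,-b_3)$. It follows that
$$L\chi_3=(b_1-b_2)\Pi\Phi'',\qquad F_2'\Psi=-b_1\Pi(\Phi'+\Psi'').$$
Since $[\Phi',\Phi']=0$, we have $[\Phi',\Pi\Phi']=\|v'\|^2$. When (19) is inserted in (10), the terms containing $[\Phi',\Pi\Psi'']$ cancel, and
$$\alpha N=-\tfrac12(b_1+b_2)\|v'\|^2,\qquad\gamma N=b_2\|v'\|^2,\qquad\gamma_0N=-2b_3v_+ .$$
These are the formulas of Theorem 2(b), with $\omega=-\|v'\|^2/N$. It remains to verify the hypotheses and to find the limits.

### 5.2 The front and its spectrum

The following argument is a version of the singular limit eigenvalue method [5]. We include it because we need the bifurcation point at $\delta=1$.

Set $\delta=1$, $a_0=0$ and $\epsilon=k^{-2}a_1^{-3}$ with $k\in[\frac12,\frac32]$. Put $\theta=(ka_1)^{-1}$, $y=\sqrt{a_1}\,z$ and $w=a_1v$, and multiply time by $a_1$. In one dimension (5) becomes
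$$\theta^2(u_t-u_{yy})=u-u^3-k\theta w,\qquad w_t-w_{yy}=u-w .$$
Let $G_\sigma=(1+\sigma-\partial_y^2)^{-1}$. Its kernel is $e^{-\sqrt{1+\sigma}|y|}/(2\sqrt{1+\sigma})$, and we write $g=\frac12e^{-|y|}$ for the kernel of $G_0$. Limits below are for $a_1\to\infty$, uniformly in $k$.

*Existence.* A stationary front solves $\theta^2u''+u-u^3=k\theta G_0u$. Work in the variable $y/\theta$, in the space of odd continuous functions with limits at infinity. On this space $G_0$ has norm one. The linearization of the left side at $u_0=-\tanh(y/(\sqrt2\,\theta))$ is invertible there, because its kernel is even.

The contraction principle gives an odd solution $u=u_0+O(\theta)$, continuous in $k$. Its limits are equilibria with $u_+^2=1-k\theta$. The Jacobian there has negative trace and positive determinant, so (H1) holds.

*Reduction of the spectrum.* The operator $\mathcal S=-\theta^2\partial_y^2+3u^2-1$ is an $O(\theta)$ perturbation of one with spectrum $\{0,\frac32\}\cup[2,\infty)$. It therefore has one simple eigenvalue $s_0$ near zero, with a normalized positive eigenfunction $e$, and $\mathcal S\ge1$ on $e^\perp$.

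In the variable $y/\theta$, the normalized eigenfunction converges to a multiple of $u_0'$, with uniform exponential decay. So $\theta^{-1/2}e$ is bounded in $L^1(dy)$ and concentrates at $y=0$. Its limiting mass $I_0$ satisfies $I_0^2=4/(2\sqrt2/3)=3\sqrt2$.

For $\operatorname{Re}\sigma\ge-\frac12$, eliminating the second component reduces the spectral problem to the operator
$$\mathcal B(\sigma)=\mathcal S+\theta^2\sigma+k\theta G_\sigma .$$
Its compression to $e^\perp$ has real part at least $\frac12$, and so has an inverse of norm at most $2$. Also $\|G_\sigma e\|=O(\theta^{1/2})$, uniformly in $\sigma$. The Schur complement is therefore a scalar analytic function
$$E(\sigma)=s_0+\theta^2\sigma+k\theta\langle e,G_\sigma e\rangle+O(\theta^3).$$
Both eliminations are analytic equivalences. The spectrum in this half-plane thus consists of the zeros of $E$. Each has geometric multiplicity one, and its algebraic multiplicity is the order of the zero [19].

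*Location of the zeros.* Translation invariance gives $E(0)=0$. Hence $\theta^{-2}E(\sigma)-\sigma$ is uniformly bounded, and locally uniformly
$$\theta^{-2}E(\sigma)\to\sigma+\frac{3k}{\sqrt2}\Big(\frac1{\sqrt{1+\sigma}}-1\Big).$$
In particular $\theta^{-2}E'(0)\to1-3k/(2\sqrt2)$. For each large $a_1$, the intermediate value theorem gives a $k$ with $E'(0)=0$, and these values tend to $2\sqrt2/3$. This defines $\epsilon_c\sim9/(8a_1^3)$.

With $\tau=\sqrt{1+\sigma}$, the limit function is then $(\tau-1)^2(\tau+2)/\tau$. Its only zero is a double zero at $\sigma=0$. The zeros of $E$ stay bounded, so by Hurwitz's theorem $E$ has exactly two zeros in $\operatorname{Re}\sigma\ge-\frac14$. Both lie at the origin, which proves (H2).

### 5.3 The limiting coefficients

In the present variables we may take $Q=\operatorname{diag}(\theta/k,-1)$. The ratio $\nu=[\Phi',z^2\Phi']/N$ is unchanged by the rescaling, and $\omega$ is divided by $a_1$. Neither depends on how the Jordan chain is normalized.

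Choose the chain $(u_1,w_1)$, $(u_2,w_2)$ with $\langle e,u_1\rangle=1$ and $\langle e,u_2\rangle=0$. It satisfies
$$\mathcal B(0)u_1=0,\qquad w_1=G_0u_1,\qquad\mathcal B(0)u_2=\theta^2u_1-k\theta G_0w_1,\qquad w_2=G_0(u_2+w_1).$$
Projecting onto $e^\perp$ gives $\|u_1-e\|+\|u_2\|=O(\theta^{3/2})$. Hence, in $L^2$,
$$\theta^{-1/2}w_1\to I_0\,g,\qquad\theta^{-1/2}w_2\to I_0\,g*g .$$

We also need a weighted limit. Multiply $\mathcal Su_1=-k\theta w_1$ by $y^2u_1$ and integrate. Since $3u^2-1\ge1$ for $|y|\ge K\theta$,
$$\|yu_1\|^2\le K\theta^2+k\theta\|yu_1\|\|yw_1\| .$$
Together with $yw_1=G_0(yu_1-2w_1')$, this gives $\|yu_1\|=O(\theta)$. It then follows that $\theta^{-1/2}yw_1\to-2I_0G_0g'=I_0\,yg$ in $L^2$.

The first components contribute $o(\theta)$ to $N$ and to $[\Phi',y^2\Phi']$. Therefore
$$\nu\to\frac{\int y^2g^2}{\int g\,(g*g)}=\frac{1/8}{3/16}=\frac23,\qquad\frac\omega{a_1}\to\frac{\int g^2}{\int g\,(g*g)}=\frac{1/4}{3/16}=\frac43 .$$

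Finally, $w'=g'*u\to-2g$ boundedly and pointwise. The convergence also holds in $L^2$, because $w'$ is a multiple of $w_1$. In the original variables this gives $\|v'\|^2\sim a_1^{-3/2}$, while $v_+\sim a_1^{-1}$. This completes the proof of Theorem 2. $\square$

## 6 Solutions of the kinematic equations

In this section $F$ is skew-gradient and $0<\nu<1$, as holds for (5) with large $a_1$. By Theorem 1, the solutions in Sections 6.1 and 6.2 are realized by solutions of (5) for small $c$.

### 6.1 Rebound of circular fronts

Consider an up-state disk of radius $R$ in the plane, and put $\xi=RC$. Equations (1)–(3) become
$$R\dot R=\xi-1,$$
$$R^2\dot\xi=(1-\nu)\xi^2\Big(1-\frac\xi2\Big)+\nu\Big(\xi^2-\frac32\xi+1\Big)+R^2(\alpha\xi+\gamma)+\gamma_0R^3 .$$

**Corollary 5.** *For any $\alpha,\gamma,\gamma_0$ there is $R_0>0$ with the following property. Every contracting circle with $R(0)\le R_0$ reaches a positive minimal radius in finite time and then begins to expand.*

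*Proof.* Contraction means $\xi<1$. For $\xi\le1$ the first term in $R^2\dot\xi$ is nonnegative, and the second is at least a positive multiple of $1+\xi^2$. So for $R_0$ small, $R^2\dot\xi\ge k_0>0$ whenever $R\le R_0$ and $\xi\le1$. During contraction $d\log R/d\xi\ge-(1-\xi)/k_0$, which gives
$$R\ge R(0)\exp\big(-(1-\xi(0))^2/2k_0\big).$$
Since $\dot\xi\ge k_0/R_0^2$, the value $\xi=1$ is crossed transversally in finite time. $\square$

Rebound was found in [3] as an effect of the linear coupling $\gamma\kappa$. Corollary 5 does not need that coupling. Take $\delta=1$, $a_0=0$ and $\alpha>0$. Then the equations of [1] keep $C$ at the Bloch value $C^+=\sqrt{\alpha/\beta}$, and they predict collapse for $R(0)<1/C^+$. Small disks in fact rebound, so the new terms cannot be dropped from Theorem 1.

The limit $\nu=\frac23$ can also be checked in the free boundary problem of [1]. Put $q^2=a_1+\frac12$. On a stationary circle with $a_0=0$, the inhibitor equals $q^{-2}x(I_0K_0)'(x)$, where $x=qR$ and $I_0,K_0$ are here the modified Bessel functions. For large $R$ this is
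$$-\frac1{2q^3}\Big(\kappa+\frac{3\kappa^3}{8q^2}+\dots\Big).$$
With $\omega=4q^2/3$, the stationarity condition at $\delta=1$ becomes $\alpha\kappa+\frac12\kappa^3=0$. Equation (1) with $C=\kappa$ gives the same cubic coefficient, $\nu+\lambda-\beta=\frac12$. Without the new terms the coefficient would be $-\frac16$.

### 6.2 Local front transitions

In [1], the nucleation of a spiral pair is identified with the appearance of a front segment on which the order parameter has changed sign. Curvature alone produces this event.

**Corollary 6.** *Let $C^+>0$ be the speed of a planar Bloch front. Let $\Gamma$ be a smooth embedded closed plane curve whose curvature takes both signs. For small $\ell>0$, consider the solution of (1)–(3) starting from the dilated curve $\ell\Gamma$ with $C\equiv C^+$. It remains smooth and embedded up to a time at which $C$ takes both signs.*

*Proof.* Measure length, time and $C$ in units of $\ell$, $\ell^2$ and $\ell^{-1}$. The coefficients $(\alpha,\gamma,\gamma_0)$ become $(\ell^2\alpha,\ell^2\gamma,\ell^3\gamma_0)$, the others are unchanged, and the data become $(\Gamma,\ell C^+)$.

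At $\ell=0$ we have $C(s,t)=\nu\kappa(s,0)^3t+O(t^2)$. So $C$ takes both signs at some small time, up to which the curve is embedded. Continuous dependence gives the same for small $\ell$. $\square$

By (7), the sign change also occurs in the corresponding solutions of (5). For $\delta=1$ the equations of [1] give $C\equiv C^+$, whatever the shape of the front.

### 6.3 Bending energy

The identities of Theorem 2(a) have a geometric meaning. Let
$$\mathcal W=\frac12\int_\Gamma\big((1-\nu)H^2+\nu|A|^2\big).$$
The first variations of $\frac12\int H^2$ and of $\frac12\int(H^2-|A|^2)$ are [20]
$$-\Delta_\Gamma H-H|A|^2+\tfrac12H^3\qquad\text{and}\qquad\tfrac12H^3-\tfrac32H|A|^2+\operatorname{tr}A^3 .$$
Using $\partial_tH=-\Delta_\Gamma V-|A|^2V$ to eliminate $C$ from (1), we obtain
$$\partial_tV=-\frac{\delta\mathcal W}{\delta\Gamma}+(\alpha+\gamma)H+\gamma_0+2\Delta_\Gamma V+\big(\alpha+(1+\lambda)|A|^2-3\beta H^2\big)V-3\beta HV^2-\beta V^3 .$$
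The front therefore moves as an elastic membrane with inertia and nonlinear friction. For $n=2$, $\mathcal W$ is Euler's elastica energy, which also appears in the static limit of [14]. For $n=3$ it is the Willmore energy plus a topological constant.

## 7 Conclusion

We have proved that equations (1)–(3) govern curved fronts near a NIB bifurcation, in any dimension and for general nearly symmetric kinetics with nearly equal diffusivities. For the FitzHugh–Nagumo model the result applies to the full system at fixed large $a_1$, with no reduction to a free boundary problem. It confirms the coefficients of [1] as $a_1\to\infty$. It also adds a cubic curvature term of the same order, which changes the fate of disks and of dented fronts.

The results have the following limits:

- The initial data must lie close to the approximation $U^c$.
- The front must be compact, or periodic. Fronts with finitely many spiral cores are covered, but an infinite spiral is not.
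- The front must stay embedded. Interactions between front segments are then exponentially small, and collisions are not described.
- The error bounds hold for times of order $c^{-2}$ in the original units.
- We do not treat values of $\delta-1$ of order one, which the formal derivation of [1] allows in the Ising regime.
- The threshold on $a_1$ in Theorem 2(b) is not explicit. For the value $a_1=4$ used in the computations of [1], hypotheses (H1) and (H2) remain to be verified.
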